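\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\slide}{\textsf{slide}}
\newcommand{\flip}{\textsf{flip}}
\newcommand{\swap}{\textsf{swap}}

\title[Listing Minimal Edge Dominating Sets]{A Simple Cubic Delay Algorithm for Listing Minimal Edge Dominating Sets in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of edges of a graph is an \emph{edge dominating set} if its endpoints meet every edge. Kant\'e, Limouzy, Mary, Nourine and Uno proved that the inclusion-wise minimal edge dominating sets can be listed with polynomial delay and polynomial space. We give a short, self-contained proof of their theorem. Three rules organize the minimal edge dominating sets into a tree in which each node is determined by its parent, the rule used, and two oriented edges. The children of a node can then be found by trying all pairs of edges. For a graph with $m$ edges, the delay is $O(m^3)$ and the space is $O(m)$.
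\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{edge dominating set} of a graph is a set $D$ of edges such that every edge of the graph has an endpoint in common with a member of $D$. These are the dominating sets of the line graph. We consider the problem of listing, each exactly once, those that are minimal under inclusion. There may be exponentially many, so the relevant costs are the time from one output to the next and the working memory.

Listing the minimal dominating sets of arbitrary graphs (\textsc{Dom-Enum}) is equivalent to listing the minimal transversals of hypergraphs (\textsc{Trans-Enum}) \cite{KLMN14}. According to a recent preprint, neither can be done in output-polynomial time unless the Exponential Time Hypothesis fails \cite{KKW26}. Line graphs behave better. Incremental polynomial algorithms were found for them by Kant\'e et al.\ \cite{KLMN12} and by Golovach et al.\ \cite{GHKV15}. The second uses the \emph{flipping method}, which Bonamy et al.\ \cite{BDMN} later implemented in polynomial space, still in incremental polynomial time. Polynomial delay together with polynomial space is due to Kant\'e, Limouzy, Mary, Nourine and Uno \cite{KLMNU}. Their algorithm skips levels of Berge's transversal algorithm. This leads to an NP-complete extension problem, which they get around by a case analysis of partial solutions and a second parent-child relation. Kobayashi, Kurita and Wasa \cite[Section 6.1]{KKW20} obtained polynomial delay in another way, by searching a strongly connected digraph on the solutions. Such a search records the visited solutions, and so it does not give the space bound.

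We prove the theorem of \cite{KLMNU} by one reverse search \cite{AF96} on the solutions themselves. A minimal edge dominating set is a disjoint union of stars. A \emph{flip} detaches a leaf from a star with at least two edges and joins it to an uncovered vertex. This brings the solution closer to a matching, but many other leaves may become unnecessary and be deleted, and to reverse the flip we must know where each was attached. We therefore flip only when no leaf can \emph{slide} to a covered neighbor smaller than its present center. Each deleted leaf then has just one possible center, and the flip is reversed by a formula. No extension problem arises, and the children of a solution never have to be characterized.

The individual operations come from earlier work. The flip is that of \cite{GHKV15}, applied to a line graph. The idea of avoiding hard cases by reattaching a vertex, and the word ``slide'', are from \cite{KLMNU}, where the operation is different. Our formulas for the children delete edges and repair the domination in polynomially many ways, as do the neighborhoods in \cite{KKW20}. The exchange we use between maximal matchings is the usual one for maximal independent sets (compare \cite{TIAS77}). What we add is the rule that slides go to smaller vertices and take priority over flips, and the observation that this makes flips reversible (Lemma~\ref{lem:key}).

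Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:strategy} describes the search and defines the parent of a solution, and Section~\ref{sec:children} recovers a solution from its parent. The theorem is assembled in Section~\ref{sec:summary}, and Section~\ref{sec:conclusion} has closing remarks. The proof does not rely on any of the cited results.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a finite simple graph with $m$ edges. We assume $m\geq 1$, since otherwise only the empty set is to be listed. After a linear time preprocessing, $G$ has no isolated vertex and $V=\{1,\ldots,n\}$, so $n\leq 2m$. Vertices are compared as integers, and $N(x)$ is the set of neighbors of $x$. We fix an order of the edges, and write $F-e$ and $F+e$ for $F\setminus\{e\}$ and $F\cup\{e\}$.

For $F\subseteq E$, let $V(F)$ be the set of endpoints of the edges of $F$. These vertices are \emph{covered} by $F$. The set $F$ is \emph{dominating} if $V(F)$ meets every edge, that is, if
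\begin{equation}\label{eq:dom}
N(x)\subseteq V(F)\quad\text{for every } x\in V\setminus V(F).
\end{equation}
A \emph{solution} is an inclusion-wise minimal dominating set of edges. A matching is dominating exactly when it is maximal. It is then a solution, because none of its edges meets another one.

Given a dominating set $F$, examine its edges in order, deleting each one whose deletion leaves the current set dominating. We call the result $\mu(F)$. It is a solution, since supersets of dominating sets are dominating.

The \emph{delay} of a listing algorithm is the longest time it spends before the first output, between two consecutive outputs, or after the last one. We use the RAM model and count space in words. The question answered in \cite{KLMNU}, and again here, is the following.

\medskip
\noindent\textbf{Question.} Can the solutions be listed without repetition so that both the delay and the space are polynomial in $m$?
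\medskip

A \emph{spoke} of a solution $D$ is an ordered pair $(u,c)$ such that $uc\in D$ and $c$ is covered by $D-uc$. One may picture $u$ as a leaf and $c$ as the center of a star with at least two edges. A solution has no spoke exactly when it is a matching.

\begin{lemma}\label{lem:spoke}
If $(u,c)$ is a spoke of a solution $D$, then $V(D-uc)=V(D)\setminus\{u\}$, and $u$ has a neighbor outside $V(D)$.
\end{lemma}

\begin{proof}
The set $D-uc$ covers $V(D)\setminus\{u\}$. By minimality, some edge has no endpoint in $V(D-uc)$. This edge meets $V(D)$, so one of its endpoints is $u$ and the other is outside $V(D)$.
\end{proof}

In particular $uc$ is the only edge of $D$ at $u$. Hence, for any $v\in N(u)\setminus\{c\}$,
\begin{equation}\label{eq:move}
|D-uc+uv|=|D|\qquad\text{and}\qquad V(D-uc+uv)=V(D)\cup\{v\},
\end{equation}
and so $D-uc+uv$ is dominating.

\section{Reverse Search and Basic Strategy}\label{sec:strategy}

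Fix a maximal matching $M$, computed greedily. It will be the root of our tree. We use the reverse search of Avis and Fukuda \cite{AF96} with the standard device of alternating outputs \cite{Uno03}, in the following form. The proof is included for completeness.

\begin{proposition}\label{prop:search}
Let $L$ be a finite linearly ordered set of \emph{labels}. Suppose that every solution $D\neq M$ is assigned a solution $p(D)$, its \emph{parent}, and a label $\ell(D)$. Suppose also that an edge set $R(P,\lambda)$ is defined for every solution $P$ and label $\lambda$, and that
\begin{enumerate}
\item[(i)] iterating $p$ from any solution leads to $M$;
\item[(ii)] $R(p(D),\ell(D))=D$ for every solution $D\neq M$;
\item[(iii)] time $O(m)$ suffices to evaluate $p$, $\ell$ and $R$, to test whether an edge set is a solution, and to find the first or the next label.
\end{enumerate}
Then the solutions can be listed without repetition with delay $O(m|L|)$ and space $O(m)$.
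\end{proposition}

\begin{proof}
Call \textsf{Visit}$(M,0)$, where the second argument is the parity of the depth.
\begin{tabbing}
\textbf{Algorithm} \textsf{Visit}$(P,b)$\\
1.\ \ \=\textbf{if} $b=0$ \textbf{then output} $P$\\
2.\>\textbf{for} each $\lambda\in L$, in order, \textbf{do}\\
3.\>\quad $D:=R(P,\lambda)$\\
4.\>\quad\textbf{if} $D$ is a solution, $D\neq M$, $p(D)=P$ and $\ell(D)=\lambda$\\
\>\qquad\textbf{then} \textsf{Visit}$(D,1-b)$\\
5.\>\textbf{if} $b=1$ \textbf{then output} $P$
\end{tabbing}
By (i), the solutions form a tree rooted at $M$. By (ii), each child $D$ of $P$ passes the test in line~4 exactly once, namely for $\lambda=\ell(D)$, and no other set passes it. Every solution is thus output once.

No stack is needed: on returning from $D$, we recompute $P=p(D)$, switch the parity, and resume the loop after the label $\ell(D)$. The space is therefore $O(m)$, and the search moves along a tree edge or halts within time $O(m|L|)$. Every second move starts at odd depth. Such a move either enters a child, which is output in line~1, or returns to the parent just after the output in line~5. This bounds the delay.
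\end{proof}

Our labels are the tuples $(t,u,c,v,w)$ with $t\in\{\slide,\flip,\swap\}$ and $uc,vw\in E$, possibly the same edge. A label thus consists of a name and two oriented edges, and $|L|=12m^2$. We order the labels by the name and then by the positions of $(u,c)$ and $(v,w)$ in a fixed list of the oriented edges.

The parent and the label of a solution $D\neq M$ are given by the \emph{first} of the following rules that applies. Every choice is resolved by taking the lexicographically smallest possibility.

\begin{description}
\item[Slide] \emph{$D$ has a spoke $(u,c)$ such that $u$ has a neighbor $v\in V(D)$ with $v<c$.} Choose an edge $vw\in D$, and set
\[
p(D):=\mu(D-uc+uv),\qquad \ell(D):=(\slide,u,c,v,w).
\]
\item[Flip] \emph{$D$ has a spoke $(u,c)$.} Choose a neighbor $v\notin V(D)$ of $u$, which exists by Lemma~\ref{lem:spoke}, and set
\[
p(D):=\mu(D-uc+uv),\qquad \ell(D):=(\flip,u,c,v,u).
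\]
\item[Swap] \emph{$D$ is a matching.} Choose $e\in M\setminus D$, which exists because distinct solutions are incomparable. The set $S$ of edges of $D$ that meet $e$ has one or two members, so we can write $S=\{uc,vw\}$. Let $p(D)$ be the greedy extension of the matching $(D\setminus S)+e$ to a maximal matching, and set $\ell(D):=(\swap,u,c,v,w)$.
\end{description}

Some rule always applies, and in each case $p(D)$ is a solution.

\begin{lemma}\label{lem:tree}
Iterating $p$ from any solution leads to $M$.
\end{lemma}

\begin{proof}
For $F\subseteq E$, put
\[
\alpha(F):=2|F|-|V(F)|,\qquad \beta(F):=\sum_{xy\in F}(x+y).
\]
Deleting an edge increases neither quantity, so applying $\mu$ increases neither. By \eqref{eq:move}, replacing $uc$ with $uv$ lowers $\alpha$ in a flip, while in a slide it preserves $\alpha$ and lowers $\beta$. Both rules therefore decrease $(\alpha,\beta)$ lexicographically, and we eventually reach a matching.

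From then on, only swaps occur. The edges removed by a swap meet $e\in M$ and differ from $e$, so they are not in $M$. Each swap thus increases $|D\cap M|$, until $D=M$.
\end{proof}

\section{Computing Children}\label{sec:children}

For an edge $vx$, let $s_v(x)$ be the smallest neighbor of $x$ other than $v$, if there is one. For a solution $P$ and a vertex $v$, put
\[
Z(P,v):=\{\,x\,s_v(x)\mid x\in N(v)\setminus V(P)\text{ and $s_v(x)$ exists}\,\}.
\]
For a label $\lambda=(t,u,c,v,w)$, define
\[
R(P,\lambda):=
\begin{cases}
(P-uv)\cup\{uc,vw\} & \text{if } t=\slide,\\
(P-uv)\cup\{uc\}\cup Z(P,v) & \text{if } t=\flip,\\
\{f\in P\mid f\cap\{u,c,v,w\}=\emptyset\}\cup\{uc,vw\} & \text{if } t=\swap.
\end{cases}
\]
This set need not be a child of $P$, or even a solution, since line~4 of the algorithm discards unwanted sets. We only have to prove condition (ii).

\subsection{Dealing with Slides and Flips}

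Let $P=\mu(D-uc+uv)$ be the parent of $D$, obtained by a slide or a flip. The minimality of $D$ saves us from working out which edges $\mu$ has deleted.

\begin{lemma}\label{lem:restore}
If $Z\subseteq D$ covers $v$, or covers every vertex of $N(v)\setminus V(P)$, then
$D=(P-uv)\cup\{uc\}\cup Z$.
\end{lemma}

\begin{proof}
The right-hand side $D'$ is a subset of $D$, and it covers $V(P)\setminus\{v\}$. As $P$ is dominating, $V(D')$ meets every edge that does not contain $v$. By the assumption on $Z$, the set $D'$ covers $v$ or all of $N(v)$, so $V(D')$ meets the other edges too. Hence $D'$ is dominating, and $D'=D$.
\end{proof}

For a slide, taking $Z=\{vw\}$ gives $R(P,\ell(D))=D$. For a flip we need the next lemma, which is where the priority of slides is used.

\begin{lemma}\label{lem:key}
Suppose that $P$ is obtained by a flip, and let $x\in N(v)\setminus V(P)$. Then $s_v(x)$ exists and the edge $x\,s_v(x)$ belongs to $D$.
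\end{lemma}

\begin{proof}
No edge of $D-uc$ contains $u$ or $v$, by Lemma~\ref{lem:spoke} and because $v\notin V(D)$. Since $V(P)$ meets $uv$, it follows that $uv\in P$, and so $x\neq u$. Being a neighbor of $v$, the vertex $x$ is covered by $D$, and hence by $D-uc$. Take an edge $xy\in D-uc$, and note that $y\notin\{u,v\}$.

Since $x\notin V(P)$, we get from \eqref{eq:dom} and \eqref{eq:move} that
\begin{equation}\label{eq:nbrs}
N(x)\subseteq V(P)\subseteq V(D)\cup\{v\}.
\end{equation}
In particular, some edge of $P$ contains $y$. This edge is not $uv$, and it is not $xy$ because $x\notin V(P)$. It therefore belongs to $D-xy$, so $(x,y)$ is a spoke of $D$. As no slide applies to $D$, the vertex $y$ is the smallest member of $N(x)\cap V(D)$. By \eqref{eq:nbrs} and $v\notin V(D)$, this set equals $N(x)\setminus\{v\}$. Thus $y=s_v(x)$.
\end{proof}

For a flip, then, $Z(P,v)$ is a subset of $D$ that covers $N(v)\setminus V(P)$, and Lemma~\ref{lem:restore} gives $R(P,\ell(D))=D$.

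\subsection{Dealing with Matchings}

\begin{lemma}\label{lem:swap}
If $P=p(D)$ is obtained by a swap, then $R(P,\ell(D))=D$.
\end{lemma}

\begin{proof}
We must show that the edges of $P$ disjoint from $V(S)=\{u,c,v,w\}$ are exactly those of $D\setminus S$. The edges of $D\setminus S$ lie in $P$, and they avoid $V(S)$ because $D$ is a matching. Any other edge of $P$ avoids $V(D\setminus S)$ because $P$ is a matching. It meets $V(D)$ because $D$ is dominating, so it meets $V(S)$.
\end{proof}

\section{Summary}\label{sec:summary}

Lemma~\ref{lem:tree} is condition (i) of Proposition~\ref{prop:search}, and Section~\ref{sec:children} proves condition (ii). For (iii), store $G$ by adjacency lists, and store an edge set by its characteristic vector together with its degree at each vertex.

\begin{itemize}
\item Computing $\mu(F)$ takes time $O(m)$. By \eqref{eq:dom}, to decide whether an edge can be deleted we only scan the neighbors of those endpoints at which it is the sole remaining edge. This happens at most once for each vertex.
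\item A set $F$ is a solution if and only if it is dominating and $\mu(F)=F$. This is tested in time $O(m)$.
\item The spokes of a solution are read from the degrees, and each vertex is the first entry of at most one spoke. One pass through the adjacency lists therefore finds the applicable rule and its choices. The parent then requires one computation of $\mu$ or one greedy extension of a matching.
\item Computing $R(P,\lambda)$ takes one pass through $P$ and the adjacency lists. The first or next label is found in constant time.
\end{itemize}

Since $|L|=12m^2$, Proposition~\ref{prop:search} yields the theorem of \cite{KLMNU}, with explicit bounds.

\begin{theorem}\label{thm:main}
The minimal edge dominating sets of any graph can be listed without repetition with polynomial delay and polynomial space. For a graph with $m\geq1$ edges, after a linear time preprocessing, the delay is $O(m^3)$ and the space is $O(m)$.
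\end{theorem}

\section{Conclusion}\label{sec:conclusion}

The NP-complete problem met in \cite{KLMNU} asks for a simultaneous choice of edges, one at each of several uncovered vertices, that preserves minimality. Our algorithm never searches for such a choice. When it reverses a flip, it tries the single choice $Z(P,v)$. A solution that attaches these vertices differently is not missed, because it is reached from its own parent, along a path on which slides move one leaf at a time.

We have not optimized the delay. Each of the $12m^2$ labels is tested from scratch, and it would be interesting to know how much can be saved while keeping linear space. One may also ask whether, in other graph classes where the flipping method gives incremental polynomial time, such as graphs of girth at least $7$ \cite{GHKV15}, normalizing a solution before each flip leads to polynomial delay.

\end{document}
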